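# The sharp exponents in the Keith–Zhong theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a complete metric measure space be $D$-doubling and support a $(1,p)$-Poincaré inequality with constant $C$. We prove that it supports a $(1,p-\varepsilon)$-Poincaré inequality with $\varepsilon$ of order $C^{-p/(p-1)}D^{-1-1/p}$, up to a power of $\log D$. We also construct examples showing that both exponents are optimal. The best previous exponent of $1/D$ was $3+7/(p-1)$.

## 1. Introduction

Let $(X,d)$ be a complete metric space, and let $\mu$ be a Borel measure that is positive and finite on open balls. The space is *$D$-doubling* if $\mu(2B)\le D\mu(B)$ for every ball $B$. Write
$$\langle f\rangle_B=\frac1{\mu(B)}\int_Bf\,d\mu,\qquad O(f,B)=\big\langle|f-\langle f\rangle_B|\big\rangle_B .$$
The space supports a *$(1,p)$-Poincaré inequality with constant $C$ and dilation $\lambda\ge1$* if
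$$O(f,B)\le Cr\,\langle(\operatorname{Lip}f)^p\rangle_{\lambda B}^{1/p}\tag{1}$$
for all Lipschitz $f$ and all $B=B(x,r)$. Here $\operatorname{Lip}f$ is the pointwise upper Lipschitz constant. Throughout, $1<p<\infty$, $p'=p/(p-1)$, $D\ge2$ and $C\ge1$.

**Previous results.** Keith and Zhong [KZ] proved that doubling and (1) imply a $(1,p-\varepsilon)$-Poincaré inequality for some $\varepsilon>0$. Other proofs and extensions appear in [EB, KLVZ, KKLV]. The best explicit estimate I know of is that of Eriksson-Bique [EB], which allows every
$$\varepsilon<\frac{p}{(2^{13p+3}C^pD^{3p+4})^{1/(p-1)}}=c_p\,C^{-p'}D^{-3-\frac7{p-1}} .$$
He remarks that the method of [KLVZ] seems to give similar bounds. The power $C^{-p'}$ is familiar from Muckenhoupt weights [Bu]. To my knowledge, the correct power of $D$ has not been determined.

**New results.** We show that the correct power is $D^{-1-1/p}$.

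**Theorem 1.** *Let $X$ be complete and $D$-doubling and satisfy (1). Put $\ell=360\lceil\log_2D\rceil^3$ and*
$$\varepsilon_0=\frac{p-1}{40000\,\ell^{2/p}(2\ell)^{p'}}\;C^{-p'}D^{-1-\frac1p}.$$
*Then $X$ supports a $(1,p-\varepsilon_0)$-Poincaré inequality whose constant and dilation depend only on $p,D,C$.*

**Theorem 2.** *Let $p>1$ and $\delta>0$. For every $D\ge D_0(p,\delta)$ and every $C\ge C_0(p,\delta,D)$ there is a compact $D$-doubling space that satisfies (1), with $\lambda=\lambda(p,\delta)$, and supports no $(1,q)$-Poincaré inequality with*
$$q<p-C^{-p'}D^{-1-\frac1p+\delta}.$$

Thus a general bound $\varepsilon\ge c\,C^{-a}D^{-b}$ holds if $a=p'$ and $b>1+1/p$. It fails if $a<p'$, and it fails if $a=p'$ and $b<1+1/p$. I do not claim that the logarithmic factor is optimal. The examples are not geodesic, and they have $C$ large in terms of $D$.

**Method.** We deduce Theorem 1 by duality from higher integrability of the gradient of an auxiliary minimizer. Obtaining higher integrability by Lipschitz truncation and a Gehring-type integration is a known technique [Ge, Le, Sc], and Lipschitz truncation is also central to [KZ]. The final argument with medians is in the spirit of [St]. The main new ingredients are the Lipschitz approximation in Proposition 5 and the construction in Section 3.

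## 2. Proof of Theorem 1

Let $N^{1,p}$ be the Newtonian Sobolev space, and let $g_v$ be the minimal $p$-weak upper gradient of $v$. We use its standard calculus [HKST], in particular that $g_v=g_w$ a.e. on $\{v=w\}$.

Under our hypotheses, $N^{1,p}$ is reflexive, Lipschitz functions are dense in it, and $g_f=\operatorname{Lip}f$ a.e. for Lipschitz $f$ [Ke, Ch, HKST]. Hence (1) holds for $f\in N^{1,p}$, with $g_f$ on the right and with the same constants.

If $f$ is constant on each of two sets $U,W$, and the two values differ by $h$, then
$$O(f,B)\ge h\,\min\{\mu(U\cap B),\mu(W\cap B)\}/\mu(B).\tag{2}$$

### 2.1. An auxiliary minimizer

Fix a ball $B_0$. Rescale $d$ and $\mu$ so that $B_0=B(x_0,1)$ and $\mu(B_0)=1$. Fix $H\ge1$ and a Borel function $\phi$ with $|\phi|\le1_{B_0}$ and $\int\phi=0$. Call $v\in N^{1,p}$ *admissible* if $0\le v\le H$, and put
$$J(v)=\frac1p\int(g_v-1)_+^p\,d\mu-\int\phi v\,d\mu .$$
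Replacing $v$ by $\min\{v,(H+1-d(x_0,\cdot))_+\}$ does not increase $J$. Since $J$ is convex and continuous, reflexivity gives an admissible minimizer $u$ that vanishes outside $(H+1)B_0$. We use Borel representatives and write
$$g=g_u,\qquad G=(g-1)_+,\qquad b=G^{p-1}.$$
From $J(u)\le J(0)$ and (1) we get $\frac1p\|G\|_p^p\le\int\phi u\le C(1+\|G\|_p)$. Therefore
$$\|G\|_p+\int\phi u\le K_1,\tag{3}$$
where $K_1=K_1(p,C)\ge1$ is independent of $H$.

Suppose that $u+\tau\psi$ is admissible and $g_{u+\tau\psi}\le g+\tau k$ for $0<\tau<1$, where $k\in L^p$. Minimality and dominated convergence give $\int\phi\psi\le\int bk$. In particular,
$$\int b\,(g-g_v)\le\int\phi\,(u-v)\qquad\text{for all admissible }v.\tag{4}$$

**Lemma 3.** *Let $f=\min\{\max\{u,a\},a+h\}$ with $h>0$, and let $c$ be the mean of $f$ over some ball. If $\chi:X\to[0,1]$ is Lipschitz with bounded support, then*
$$2^{-p}\int\chi g_f^p\le(1+H)\int\chi+\int b\,|f-c|\,g_\chi .$$

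*Proof.* The number $c$ is the truncation of some $c'\in[0,H]$, so $f-c$ lies between $0$ and $u-c'$. Hence $|f-c|\le H$, and $u-\tau\chi(f-c)$ is admissible. Differentiating along curves shows that its minimal weak upper gradient is at most $g-\tau\chi g_f+\tau|f-c|g_\chi$, where $g_f=g1_{\{a<u<a+h\}}$. Thus
$$\int\chi bg_f\le\int b|f-c|g_\chi+H\int\chi .$$
Finally, $g_f^p\le2^p(bg_f+1)$. ∎

### 2.2. A covering lemma

Let $\kappa$ be a finite Borel measure. Call $z\in X$ *bad* if, for some integer power $R$ of $1+1/\ell$ and some choice of sign,
$$\mu\big(B(z,(1+1/\ell)R)\big)+\mu\big(B(z,2R)\cap\{\pm u\ge\pm u(z)\}\big)\le15D\,\kappa(B(z,R)).\tag{5}$$

**Lemma 4.** *The bad points form a Borel set of measure at most $30D\ell^2\kappa(X)$.*

*Proof.* Both sides of (5) are Borel in $z$ by Fubini's theorem. Fix the sign, say $+$, and fix the residue modulo $\ell^2$ of the exponent of $R$. It suffices to prove the bound $15D\kappa(X)$ for each of these $2\ell^2$ classes.

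By inner regularity and Lusin's theorem, it is enough to bound $\mu(F_1\cup\dots\cup F_m)$ in the following situation. Each $F_j$ is compact, $u|_{F_j}$ is continuous, (5) holds on $F_j$ with radius $R_j$, and $R_{j+1}\le R_j/\ell$.

For $j=1,\dots,m$ in turn, repeatedly select a ball $B(z,R_j)$ with $z\in F_j$ that is disjoint from all earlier selections. The available centres form a compact set, and we always choose one that minimizes $u$. The process is finite.

Given $z\in F_j$, let $B(z',R_i)$ be the first selected ball that meets $B(z,R_j)$. Then $i\le j$. If $i<j$, then $d(z,z')<(1+1/\ell)R_i$. If $i=j$, then $d(z,z')<2R_i$, and $u(z)\ge u(z')$ because $z$ was available when $z'$ was chosen. Now sum (5) over the disjoint selected balls. ∎

### 2.3. Lipschitz approximation

Put
$$K_0=160D(2\ell C)^{p'},\qquad A=31D\ell^2 .$$

**Proposition 5.** *For every $s\ge2+2H$ there is a Borel set $\Omega\supset\{G>s\}$ such that $u$ is $K_0s$-Lipschitz on $X\setminus\Omega$ and*
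$$\mu(\Omega)\le As^{1-p}\int_{\{G>s\}}b .$$

*Proof.* Set $n=\lceil\log_2D\rceil$, $\sigma=1/(12n^3)=30/\ell$, and
$$d\kappa=s^{1-p}b1_{\{G>s\}}\,d\mu,\qquad \Lambda=\frac{K_0s}{8\ell}=20D\big((2C)^p\ell\big)^{1/(p-1)}s .$$
Let $\Omega$ consist of the bad points, the set $\{G>s\}$, and a null Borel set containing the non-Lebesgue points of $u$ and $g^p$. The measure bound follows from Lemma 4 and $\mu\{G>s\}\le\kappa(X)$.

Suppose that $x,y\notin\Omega$ and $u(x)-u(y)>K_0s\,d_0$, where $d_0=d(x,y)$. We show that $x$ or $y$ is bad, which is a contradiction. Write $B_r=B(x,r)$ and $V(r)=\mu(B_r)$.

*Step 1: a range of radii with large oscillation.* Since $(5/4)^{\ell/2}>D$, there is $R_0\in[\ell d_0,2\ell d_0]$ with $V(R_0+d_0)\le\frac54V(R_0-d_0)$. We have $u(x)-u(y)>4\Lambda R_0$, so the sets
$$B(x,R_0)\cap\{u\ge u(x)-2\Lambda R_0\},\qquad B(y,R_0)\cap\{u\le u(y)+2\Lambda R_0\}$$
are disjoint. As $4/3>5/4$, one of them has less than $2/3$ of the measure of its ball. We may assume it is the first. Otherwise exchange $x,y$ and replace $u$ by $-u$, which preserves Lemma 3 and the notion of a bad point.

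Call $r$ *anchored* if $\mu(B_r\cap\{u\ge u(x)-\Lambda r\})\ge\frac23V(r)$. Telescoping (1) over the balls $B_{2^{-j}r}$ gives
$$\langle|u-u(x)|\rangle_{B_r}\le3DCr\,(g(x)+o(1))\qquad(r\to0).$$
Since $g(x)\le s+1<2s$ and $\Lambda\ge40DCs$, all small radii are anchored. Choose an anchored $r_1\le R_0$ that exceeds $2/3$ of the supremum of the anchored radii in $(0,R_0]$. Put
$$h=\tfrac12\Lambda r_1,\qquad a=u(x)-\tfrac32\Lambda r_1,\qquad U=\{u\ge a+h\},\qquad W=\{u\le a\}.$$
Then $x\in U$, $y\in W$, $\mu(U\cap B_{r_1})\ge\frac23V(r_1)$, and
$$\mu(W\cap B_r)\ge\tfrac13V(r)\qquad\text{if }\tfrac32r_1\le r\le R_0\text{ or }r=R_0.\tag{6}$$
Let $f$ be the truncation of $u$ to $[a,a+h]$, and put $\omega(r)=O(f,B_r)/r$. If $r_0\in[\frac32r_1,2r_1]$, doubling shows that both $U$ and $W$ occupy at least the fraction $1/(3D)$ of $B_{r_0}$. By (2),
$$\omega(r_0)\ge\frac h{3Dr_0}\ge\frac\Lambda{12D}.\tag{7}$$

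*Step 2: a stable radius.* We can choose $r_0\in[\frac32r_1,2r_1]$ so that
$$V((1+\sigma)\lambda r)\le2V(\lambda r)\qquad\text{for all }r=2^i((1+\sigma)\lambda)^jr_0,\quad0\le i\le j\le n.\tag{8}$$
Indeed, consider the candidates $r_0=\frac32r_1(1+\sigma)^l$ with $0\le l<3n^3$, and note that $(1+\sigma)^{3n^3}<4/3$. For fixed $(i,j)$, the product over $l$ of the ratios $V((1+\sigma)\lambda r)/V(\lambda r)$ telescopes and is at most $D$. So fewer than $n$ candidates fail for that pair. There are at most $3n^2$ pairs.

Start with $r=r_0$, and always write $\rho=(1+\sigma)\lambda r$. If $\omega(\rho)$ or $\omega(2\rho)$ exceeds $2\omega(r)$, replace $r$ by the corresponding radius and repeat. For $r\ge r_0$ we have $\omega(r)\le h/(2r_0)\le\frac32D\omega(r_0)$, so there are at most $n$ replacements. The final radius satisfies
$$V(\rho)\le2V(\lambda r),\qquad \max\{\omega(\rho),\omega(2\rho)\}\le2\omega(r),\qquad \omega(r)\ge\omega(r_0).$$
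Put $\theta=\rho\,\omega(r)/h$. By (7), $\theta\ge1/(3D)$.

*Step 3: a lower bound for $\kappa$.* Let $\rho'=(1+\sigma/2)\lambda r$. We claim that
$$\kappa(B_{\rho'})\ge\theta V(\rho).\tag{9}$$
Suppose not, and let $c=\langle f\rangle_{B_\rho}$. Splitting according to whether $G\le s$, we get
$$\int_{B_{\rho'}}b|f-c|\le s^{p-1}\big(\rho\,\omega(\rho)V(\rho)+h\kappa(B_{\rho'})\big)\le3s^{p-1}\rho\,\omega(r)V(\rho).$$
Take a $4/(\sigma\rho)$-Lipschitz cutoff $\chi$ that equals $1$ on $B_{\lambda r}$ and vanishes outside $B_{\rho'}$. By (1) and Lemma 3,
$$\Big(\frac{\omega(r)}{2C}\Big)^p\le2+2H+\frac{24}\sigma s^{p-1}\omega(r)\le\ell s^{p-1}\omega(r),$$
where we used $\omega(r)\ge s\ge2+2H$. This says that $\omega(r)\le\Lambda/(20D)$, contrary to (7). So (9) holds.

*Step 4: a bad point.* We have $O(f,B_{2\rho})\le4\theta h$. By (2), one of $U,W$ has measure at most $4\theta V(2\rho)$ in $B_{2\rho}$.

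If $2\rho\le R_0$, then (6) gives $\mu(U\cap B_{2\rho})\le3\mu(W\cap B_{2\rho})$, and hence $\mu(U\cap B_{2\rho})\le12\theta V(2\rho)$. In this case take $z=x$ and the sign $+$.

If $2\rho>R_0$, then $d_0\le2\rho/\ell$. Take $z=x$ and the sign $+$ if $U$ is the smaller set in $B_{2\rho}$. Otherwise take $z=y$ and the sign $-$.

In all cases,
$$d(x,z)\le2\rho/\ell,\qquad \mu\big(B_{2\rho}\cap\{\pm u\ge\pm u(z)\}\big)\le12D\theta V(\rho).$$
Let $R$ be the least integer power of $1+1/\ell$ with $R\ge\rho'+2\rho/\ell$. Since $\rho'\le(1-7/\ell)\rho$, we have $(1+1/\ell)R\le(1-2/\ell)\rho$. Therefore
$$B_{\rho'}\subset B(z,R),\qquad B(z,(1+1/\ell)R)\subset B_\rho,\qquad B(z,2R)\subset B_{2\rho}.$$
The left side of (5) is thus at most $(1+12D\theta)V(\rho)\le15D\theta V(\rho)$. By (9), $z$ is bad. ∎

### 2.4. Higher integrability

Put $M=K_0A^{1/p}$, $\alpha=1/(8M)$ and $L_0=(2+2H)M$.

**Lemma 6.** $\int G^{p+\alpha}\le2L_0^\alpha\int G^p$.

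*Proof.* Write $\Psi(s)=s\int_{\{G>s\}}b$. For $L\ge L_0$, put $s=L/K_0$ and $t=L/M=sA^{-1/p}$, and take $\Omega$ from Proposition 5. Extend $u|_{X\setminus\Omega}$ to an $L$-Lipschitz function $v:X\to[0,H]$. It is admissible because $\mu(\Omega)<\infty$. By (4), and since $H\le Lt^{p-1}$,
$$\begin{aligned}
\int_{\{G>L\}}G^p\le\int_\Omega bg&\le L\int_\Omega b+H\mu(\Omega)\\
&\le2Lt^{p-1}\mu(\Omega)+L\int_{\{G>t\}}b\le2M\Psi(L/K_0)+M\Psi(L/M).
\end{aligned}$$
For $S>L_0$ let $I_S=\int G^p\min\{G,S\}^\alpha$, which is finite. For $1\le K\le M$, Fubini's theorem gives
$$\int_0^S\alpha L^{\alpha-1}\Psi(L/K)\,dL\le\frac\alpha K\int b\,\min\{KG,S\}^{1+\alpha}\le\alpha M^\alpha I_S .$$
Integrating the previous estimate against $\alpha L^{\alpha-1}dL$ over $[L_0,S]$ yields
$$I_S-L_0^\alpha\int G^p\le3\alpha M^{1+\alpha}I_S\le\tfrac12I_S ,$$
because $M^\alpha\le e^{1/(8e)}<4/3$. Let $S\to\infty$. ∎

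### 2.5. Conclusion

Let $q=(p+\alpha)/(1+\alpha)$. Then $q>1$, $q'=(p+\alpha)/(p-1)$, and
$$p-q=\frac{p-1}{8M+1}\ge\varepsilon_0 .$$
Fix $H=8D^2K_1$. Below, $K$ denotes constants depending only on $p,D,C$. By Lemma 6 and (3), $\|b\|_{q'}\le K$.

Given a Lipschitz function $F:X\to[0,H]$, put $\psi=\operatorname{sgn}(F-\langle F\rangle_{B_0})$ and choose $\phi=\frac12(\psi-\langle\psi\rangle_{B_0})1_{B_0}$. Apply (4) to the product of $F$ with a cutoff that equals $1$ on $(H+2)B_0$. Since $b=0$ a.e. outside $(H+1)B_0$, we get
$$\tfrac12O(F,B_0)=\int\phi F\le\int\phi u+\int b\operatorname{Lip}F\le K_1+K\|\operatorname{Lip}F\|_{L^q((H+1)B_0)} .$$
Now undo the normalization. For every ball $B$ of radius $r$ and every Lipschitz $f$ with values in an interval of length $h$,
$$O(f,B)\le\frac h{4D^2}+Kr\langle(\operatorname{Lip}f)^q\rangle_{(H+1)B}^{1/q}.\tag{10}$$

Let $f$ be any Lipschitz function, and let $m_B$ be a median of $f$ on $B$. Suppose $B'\subset B$ and $\mu(B)\le D^2\mu(B')$. Apply (2) and (10) to the truncation of $f$ between $m_{B'}$ and $m_B$. This gives
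$$|m_{B'}-m_B|\le Kr\langle(\operatorname{Lip}f)^q\rangle_{(H+1)B}^{1/q}.$$
For $x\in B$, use this for $B\subset B(x,2r)$ and along the balls $B(x,2^{1-j}r)$, $j\ge0$. We obtain
$$|f(x)-m_B|\le Kr\,\big[\mathcal M\big((\operatorname{Lip}f)^q1_{(2H+3)B}\big)(x)\big]^{1/q},$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator. Since $q>1$, the weak $(1,1)$ bound for $\mathcal M$ and Kolmogorov's inequality give
$$O(f,B)\le Kr\langle(\operatorname{Lip}f)^q\rangle_{(2H+3)B}^{1/q}.$$
Theorem 1 follows by Hölder's inequality. ∎

## 3. Proof of Theorem 2

The notation of Section 2 is no longer in use.

We glue a heavy and a light copy of a weighted graph along its boundary. A ball that meets both copies has only about $1/D$ of its mass in the light one, which accounts for the factor $D^{-1}$. The further factor $D^{-1/p}$ comes from small subgraphs that conduct much better than the mass of the surrounding ball suggests.

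Fix integers $n\ge\max\{100,p\}$ and $N\ge4$, and put
$$\Gamma=N^n,\qquad\eta=\Gamma^{-1/p},\qquad A=\eta\Gamma,\qquad a=2^{-1/n},\qquad k=\lceil n\log_2A\rceil .$$
Then $\eta\le1/4$, $A^{p'-1}=1/\eta$, and $\frac1{2n}\le1-a\le\frac1n$. Fix $0<\epsilon\le\min\{\eta,p-1\}$ and put $s=p-\epsilon$.

We write $U\lesssim V$ if $U\le c(p,n)N^{c(p)}V$, where **the exponent of $N$ does not depend on $n$**. We write $U\approx V$ if $U\lesssim V\lesssim U$. For example, $k\lesssim1$. The letter $K$ denotes constants depending on $p,n,N$. No constant depends on $\epsilon$.

### 3.1. The graph

**Words.** We define a tree of words in the letters $1,\dots,N,*$, rooted at the empty word. The *age* of a word is the number of letters after its last $*$, or its length if it contains no $*$.

A word $w$ of age $i$ has the child $w*$, to which we give probability $\max\{N^{-i-1},\eta\}$. It also has *numerical children*: only $w1$ if $i<n/p$, and $w1,\dots,wN$ otherwise. These share the remaining probability equally. Let $\nu_w$ be the probability of reaching $w$ from the root. Define scales by
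$$h_\emptyset=1,\qquad h_{wj}=ah_w,\qquad h_{w*}=n^{-4}h_w .$$

**Geometry.** Join each $w$ to each numerical child $wj$ by an edge of length $h_w-h_{wj}$, identify $w*$ with $w$, and complete. This gives a compact metric tree $Y$. Give $Y\times[0,n]$ the maximum metric, denote its coordinates by $\pi$ and $t$, and put $\widehat w=(w,nh_w)$.

Each word $w$ *issues* the following straight segments, where $wj$ runs over its numerical children:

- the *branches* $[\widehat w,\widehat{wj}]$;
- the vertical *stalk* $[\widehat w,\widehat{w*}]$;
- the *roads* $[\widehat{w*},\widehat{wj*}]$.

Their union $E_w$ is connected. Each of these segments has length $\approx h_w$, and $an^{-3}h_w\le t\le nh_w$ on it. Let $Z_w$ be the closure of the union of the sets $E_{w'}$ over $w$ and all its descendants. Then $\operatorname{diam}Z_w\le nh_w$. The space $Z=Z_\emptyset$ is compact, and each of its points with $t>0$ lies on a segment.

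**Measure.** Put $\omega_w=1/A$ if $w$ has age at most $k$, and $\omega_w=1$ otherwise. Set
$$\rho(\widehat w)=\omega_w\nu_wh_w^{s-1},$$
and let $\log\rho$ be affine on each segment. Let $\mu_Z$ be $\rho$ times length measure on the segments.

We have $\mu_Z(E_w)\lesssim\nu_wh_w^s$, with an extra factor $1/A$ if $w$ has age less than $k$. Summing by generations and using $a^k\le1/A$ gives
$$\mu_Z(Z_w)\lesssim\nu_wh_w^s,\qquad \mu_Z(Z_v)\lesssim\nu_vh_v^s/A\quad\text{if $v$ has age }0.\tag{11}$$

**Cells.** The *cell* of a word $v$ of age $0$ consists of $v$ and its descendants obtained by appending only numerals. Define $Q$ by $a^Q=(1-\eta)/N$, and associate with this cell the function
$$m(x)=\eta^{-1}\nu_v(x/h_v)^Q .$$
Then $2^Q\approx\Gamma$, and $m((1+c/n)x)\lesssim m(x)$ for each absolute constant $c$. For $w$ in the cell,
$$\nu_w\lesssim m(h_w),\qquad \nu_{w*}/A\approx m(h_w)/\Gamma.\tag{12}$$
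Indeed, at ages $i\le\lceil n/p\rceil$ we have $\nu_w\approx\nu_v$, $\nu_{w*}\approx\nu_vN^{-i}$ and $m(h_w)\approx\nu_vN^{n/p-i}$. After that, all three quantities are multiplied by $(1-\eta)/N$ at each step.

Comparing the values at the endpoints of segments now gives
$$\rho\gtrsim h_w^{s-1}\nu_{w*}/A\ge h_w^{s-1}\nu_w/\Gamma\qquad\text{on }E_w.\tag{13}$$
The *block* $P_w=E_w\cup Z_{w*}$ satisfies
$$\mu_Z\big(P_w\cap\{t\le\xi nh_w\}\big)\lesssim h_w^s\,m(h_w)\,\Gamma^{\xi-1}\qquad(0\le\xi\le1).\tag{14}$$
For the roads and $Z_{w*}$, this follows from (11) and (12). For the stalk, it follows from (12) and the interpolation of $\log\rho$. The branches contribute only if $\xi\ge a$, and then $\Gamma^{\xi-1}\ge1/N$.

### 3.2. Balls in $Z$

**Lemma 7.** *There is $c(n)$ such that the following holds if $\tau=\tau(p,n)>0$ is small enough. For $0<r\le2\tau t(z)$, the ball $B_Z(z,r)$ lies in a connected union of at most $2N+3$ subsegments, of intrinsic diameter less than $c(n)r$, on which $\rho\approx\rho(z)$. Moreover,*
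$$\mu_Z(B_Z(z,r))\approx\mu_Z\big(B_Z(z,r)\cap\{t\le t(z)\}\big)\approx r\rho(z).$$

*Proof.* Consider two segments that meet $\{t(z)/2\le t\le2t(z)\}$. If their projections to $Y$ are disjoint, they are separated by an edge of $Y$ of length at least $t(z)/c(n)$. Otherwise they form, up to scaling, one of finitely many configurations depending only on $n$. In each configuration they are either disjoint or meet at a common endpoint at a positive angle.

Vertices have degree at most $2N+3$, so the geometric assertion follows. Along a segment, $\log\rho$ changes by at most $c(p,n)\log N$. For small $\tau$ it therefore changes by at most $\log N$ on the subsegments in question. Finally, an arc of length $r/2$ along which $t$ decreases starts at $z$. This gives the lower bounds. ∎

Fix such a $\tau<1/10$, small enough that $\lambda:=4n^5/\tau\ge c(n)$.

**Lemma 8.** *Let $r>0$ and $\tau t(z)\le r\le2n\lambda$. There is a word $w$ with $h_w\approx r$ such that:*

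(a) $\mu_Z(B_Z(z,r))\gtrsim r^s\nu_{w*}/A$;

(b) $\mu_Z(B_Z(z,2r))\lesssim\Gamma r^s\nu_{w*}/A$;

(c) *if $t(z)\le n^{-3}r$, then $\mu_Z(B_Z(z,r))\lesssim r^s\nu_{w*}/A$ and $Z_{w*}\subset B_Z(z,r)\cap\{t\le2r/n\}$.*

*Proof.* Let $v$ be a longest word of age $0$ with $z\in Z_v$ and $r\le n^2h_v$. If there is none, take $v=\emptyset$. We work in the cell of $v$.

Let $Y_v$ be the closed subtree of $Y$ spanned by this cell. The *level* of $y\in Y_v$ is $h_v-d_Y(v,y)$, so a word $w$ of the cell has level $h_w$. Let $\bar z$ be the point of $Y_v$ nearest to $\pi(z)$, and let $h$ be its level. At least one of the following holds:

1. $z\in E_{w_0}$ for some $w_0$ in the cell. Then $\pi(z)=\bar z$ and $t(z)\ge n^{-3}h$.
2. $z\in Z_{w_0*}$ for some $w_0$ in the cell. The choice of $v$ then gives $h=h_{w_0}<n^2r$ and $d_Y(\pi(z),\bar z)\le r/n$.
3. $h=t(z)=0$ and $\pi(z)=\bar z$.

In all cases $t(z)\le nh$ and $h\lesssim r$. Hence $T:=\min\{h+r,h_v\}\approx r$. We will choose $w$ in the cell with $m(h_w)\approx m(T)$. By (12), this means $\nu_{w*}/A\approx m(T)/\Gamma$.

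*Choice of $w$ and proof of (a).* Suppose first that case 1 holds and $r<10h/n$. Take $w=w_0$. Then $m(h_w)\approx m(T)$, and (13) on the segment containing $z$ gives (a). The hypothesis of (c) cannot hold in this situation.

Otherwise $h\le n^2r$. Let $w$ be the word of highest level on the geodesic $[\bar z,v]$ such that $d_Y(\pi(z),w)\le(1-2/n)r$. Such a word exists in each of the three cases. By maximality, $(1-4/n)T\le h_w\le T$.

The stalk of $w$ runs from $t=n^{-3}h_w\le2r/n$ up to $t=nh_w\ge t(z)$. So $B_Z(z,r)$ contains a piece of it of length $\gtrsim r$, and (13) gives (a). On $Z_{w*}$ we have $t\le2r/n$, and its projection lies within distance $2r/n^2$ of $w$. This proves the inclusion in (c).

*The part of the ball outside $Z_v$.* Suppose $v=w'*$ and $z'\in B_Z(z,2r)\setminus Z_v$. The geodesic from $\pi(z)$ to $\pi(z')$ passes through $v$, so
$$d_Y(\pi(z'),v)<2r<(1-a)h_{w'},\qquad t(z')\le nh_v+2r\le3h_{w'}/n^2 .$$
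It follows that $z'$ lies on the stalk of $w'$ or on a road with endpoint $\widehat v$. By (12) and (14), the set of such $z'$ has measure $\lesssim h_v^s\nu_v/A$. Together with (11), this gives
$$\mu_Z(B_Z(z,2r))\lesssim h_v^s\nu_v/A=h_v^sm(h_v)/\Gamma ,$$
a bound that also holds for $v=\emptyset$. This proves (b) and (c) when $T=h_v$.

Any such $z'$ also satisfies $t(z')\ge nh_v-2r$, because roads have slope $n^{-3}$. Then $nh\ge t(z)>nh_v-4r$, which forces $T=h_v$. We may therefore assume that $T=h+r<h_v$ and $B_Z(z,2r)\subset Z_v$.

*Summing over blocks.* Let $r'\in\{r,2r\}$, and put
$$T'=\frac{h+r'}{1-1/n},\qquad h'=\frac{t(z)+r'}n .$$
Suppose the block of a word $u$ in the cell meets $B_Z(z,r')$, and write $x=h_u$. Then $d_Y(\bar z,u)\le r'+x/n$. Hence $x\le T'$ and $d_Y(\bar z,u)\le T'-h$. So the geodesics from $u$ and $\bar z$ to $v$ merge at level at most $(T'+x)/2$. As $N\le a^{-Q}$, the number of such words of level $x$ is $\lesssim m((T'+x)/2)/m(x)$.

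Apply (14) with $\xi=\min\{1,h'/x\}$. By convexity, $2^{\xi-1}\le(1+\xi)/2$. So the words of level $x$ contribute
$$\lesssim x^s\,m\Big(\frac{(T'+x)(1+\xi)}4\Big)\le x^s\,m\Big(\frac{T'+h'}2\Big).$$
The last inequality uses $(T'-x)(1-\xi)\ge0$ and $\xi x\le h'$. Summing over the geometric sequence of levels gives
$$\mu_Z(B_Z(z,r'))\lesssim r^s\,m\Big(\frac{h+r'+t(z)/n}2\Big).$$
For $r'=2r$, the right side is at most $r^sm(T)$, because $t(z)\le nh$. For $r'=r$ and $t(z)\le r$, it is $\lesssim r^sm(T/2)\approx r^sm(T)/\Gamma$. ∎

### 3.3. The space and its doubling constant

Let
$$X=\{(z,\tau t(z),0):z\in Z\}\cup\{(z,0,\tau t(z)):z\in Z\}\subset Z\times\mathbb R^2$$
with the maximum metric. It consists of two isometric copies of $Z$ glued along $\{t=0\}$. Points over $z,z'$ in different copies have distance
$$\max\{d(z,z'),\ \tau t(z),\ \tau t(z')\}.$$
Let $\mu$ equal $\mu_Z$ on the first (*heavy*) copy and $\Gamma^{-1}\mu_Z$ on the second (*light*) copy. Since $\operatorname{diam}X\le n$, it suffices to check doubling and (1) for radii at most $2n$.

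Let $B$ be a ball of radius $r$ centred over $z$. If $r\le\tau t(z)$, then $B$ is one copy of $B_Z(z,r)$. If $r>\tau t(z)$, it contains both copies of $B_Z(z,r)\cap\{t\le t(z)\}$. If $r\ge2\tau t(z)$, it consists of both copies of $B_Z(z,r)$. By Lemma 7,
$$\mu(B)\approx\mu_Z(B_Z(z,r))\qquad\text{if }r>\tau t(z).\tag{15}$$
For $r\le\tau t(z)$, Lemma 7 gives $\mu(2B)\lesssim r\rho(z)\lesssim\Gamma\mu(B)$. For $r>\tau t(z)$, use (15) and Lemma 8(a),(b). In both cases,
$$\mu(2B)\lesssim\Gamma\mu(B).\tag{16}$$

### 3.4. The Poincaré constant

Let $f$ be Lipschitz on $X$, let $B$ be as above, and put $G=\langle(\operatorname{Lip}f)^p\rangle_{\lambda B}^{1/p}$. If $r\le\tau t(z)$, integration along the subsegments in Lemma 7, together with (16), gives $O(f,B)\le KrG$.

Suppose now that $r>\tau t(z)$. Put $R=\lambda r$ and $B^*=B_Z(z,R)$. Then $t(z)\le n^{-3}R$, and $\lambda B$ consists of both copies of $B^*$. Let $w$ be the word given by Lemma 8 for the radius $R$.

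Let $f_0,f_1:Z\to\mathbb R$ be the restrictions of $f$ to the heavy and light copies. Let $g$ be the larger of the two values of $\operatorname{Lip}f$ over a point of $Z$. Then $g$ is an upper gradient of $f_0$ and $f_1$. By Lemma 8(c),
$$\int_{B^*}g^p\,d\mu_Z\le2\Gamma\mu_Z(B^*)G^p\lesssim\eta^{-1}R^s\nu_{w*}G^p.\tag{17}$$

**Within one copy.** We claim that, for $i=0,1$,
$$\int_{B_Z(z,r)}|f_i-f_i(\widehat{w*})|\,d\mu_Z\le KR\int_{B^*}g\,d\mu_Z.\tag{18}$$
On $B_Z(z,r)$ we have $t\le2r/\tau=R/(2n^5)$. So, up to a null set, this ball is covered by the sets $Z_u$ that meet it, where $u$ runs over the prefix-minimal words with $h_u\le R/n^2$. These sets are essentially disjoint and lie in $B^*$, and $h_u\ge R/K$.

Join $\widehat{u*}$ to a point of $Z_u$ through the sets $E_{u'}$ of successive descendants $u'$ of $u$, starting with $u$ itself. Fubini's theorem, (11) and (13) give
$$\int_{Z_u}|f_i-f_i(\widehat{u*})|\,d\mu_Z\le\sum_{u'}\mu_Z(Z_{u'})\int_{E_{u'}}g\,d\mathcal H^1\le KR\int_{Z_u}g\,d\mu_Z .$$

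Next, take the path from $u$ to $w$ in the tree of words and append $*$ to each word on it. This gives a path of roads and stalks from $\widehat{u*}$ to $\widehat{w*}$ that projects onto a geodesic of $Y$. The maximum of $t$ on it is $n^{-3}h_{u_0}$, where $u_0$ is the longest common prefix of $u$ and $w$. Either $u_0\in\{u,w\}$, or $(1-a)h_{u_0}\le d_Y(u,w)<2R$. In both cases this maximum is less than $R$. Balls in $Y$ are convex, so the path lies in $B^*$.

On this path $t\ge R/K$. Lemma 7 and the doubling of $\mu_Z$, which follows from Lemmas 7 and 8, give $\rho\ge\mu_Z(B^*)/(KR)$ there. Hence
$$|f_i(\widehat{u*})-f_i(\widehat{w*})|\le\frac{KR}{\mu_Z(B^*)}\int_{B^*}g\,d\mu_Z .$$
Summing over $u$ proves (18).

**Between the copies.** Put $\Delta=|f_0(\widehat{w*})-f_1(\widehat{w*})|$. We estimate it by the classical method of random paths. Start at $u_0=w*$ and choose successive children $u_1,u_2,\dots$ with the given probabilities. The path through $\widehat{u_0},\widehat{u_1},\dots$ converges to a point with $t=0$, where $f_0=f_1$.

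For a strict descendant $u$ of $w*$, the segment $e_u$ from its parent to $u$ is used with probability $\nu_u/\nu_{w*}$. Thus
$$\Delta\le2\sum_u\frac{\nu_u}{\nu_{w*}}\int_{e_u}g\,d\mathcal H^1 .$$
On $e_u$ we have $\rho\ge\nu_uh_u^{s-1}/A$, and the factor $1/A$ can be omitted if $u$ has age at least $k+2$. Also $h_{u_l}\lesssim a^lR$ and $A^{p'-1}=1/\eta$. Hölder's inequality gives
$$\Delta^p\lesssim\frac{R^\epsilon}{\nu_{w*}}\,\Sigma^{p-1}\int_{Z_{w*}}g^p\,d\mu_Z,\tag{19}$$
where
$$\Sigma=\sum_{l\ge1}a^{l\epsilon/(p-1)}\Big(1+\eta^{-1}\,\mathbb P\{u_l\text{ has age}\le k+1\}\Big).$$

Let $\beta_l$ be the probability that $u_l$ has age $0$. Then $\beta_0=1$ and
$$\beta_l\le\eta+\sum_{j=1}^lN^{-j}\beta_{l-j}.$$
Since $N\ge4$, induction gives $\beta_l\le2\eta+2^{-l}$. The probability appearing in $\Sigma$ is at most the sum of $\beta_j$ over $\max\{0,l-k-1\}\le j\le l$. As $k\lesssim1$ and $\epsilon\le\eta$, we get
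$$\Sigma\lesssim\epsilon^{-1}+\eta^{-1}\lesssim\epsilon^{-1}.$$
Since $Z_{w*}\subset B^*$, (17) and (19) yield
$$\Delta\lesssim\eta^{-1/p}\epsilon^{-1/p'}rG=\Gamma^{1/p^2}\epsilon^{-1/p'}rG .$$

By (15), the light copy occupies a fraction $\lesssim1/\Gamma$ of $B$. Compare $f$ with the constant $f_0(\widehat{w*})$, using (16), (17), (18) and the bound for $\Delta$. We conclude that (1) holds with constant
$$K+c_1N^{c_0}\,\Gamma^{-1+1/p^2}\epsilon^{-1/p'},\tag{20}$$
where $c_0=c_0(p)$ and $c_1=c_1(p,n)\ge1$. After enlarging $c_0$ and $c_1$, (16) says that $X$ is $c_1N^{n+c_0}$-doubling.

### 3.5. Failure below $p-\epsilon$, and choice of parameters

For $0<\sigma<1$, the set $\{0<t\le\sigma\}\subset Z$ is covered by the sets $Z_u$, where $u$ runs over the prefix-minimal words with $h_u\le2n^3\sigma$. For these words $\sum\nu_u\le1$, so (11) gives $\mu\{t\le\sigma\}\le K\sigma^s$.

Let $f_\sigma=\min\{t/\sigma,1\}$ on the heavy copy and $f_\sigma=0$ on the light copy. This function is Lipschitz on $X$. For $q<s$,
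$$\int(\operatorname{Lip}f_\sigma)^q\,d\mu\le K\sigma^{s-q}\to0\qquad(\sigma\to0).$$
But $f_\sigma$ converges in $L^1$ to the indicator of the heavy copy, which is not a.e. constant. So $X$ supports no $(1,q)$-Poincaré inequality with $q<p-\epsilon$.

Given a large $D$, let $N$ be the largest integer with $c_1N^{n+c_0}\le D$. Given $C$, put
$$\epsilon=(2c_1N^{c_0}/C)^{p'}\,\Gamma^{-1-1/p}.$$
Since $(1+1/p)/p'=1-1/p^2$, the constant (20) equals $K+C/2$. For all sufficiently large $C$, this is at most $C$, and also $\epsilon\le\min\{\eta,p-1\}$.

Finally, $N\le D^{1/n}$ and $\Gamma\ge D^{n/(n+c_0)}/c(p,n)$. Therefore
$$\epsilon\le c(p,n)\,C^{-p'}D^{-1-\frac1p+\frac{c(p)}n}.$$
Choose $n$ with $c(p)/n\le\delta/2$, and then take $D$ so large that $c(p,n)\le D^{\delta/2}$. This proves Theorem 2. ∎
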